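# THE UNIQUENESS OF HELICITY VIA THE CONVERSE NOETHER THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract**

All local symmetries and conservation laws of a three-dimensional compressible barotropic fluid are determined. The pressure law and the external potential are arbitrary, and dependence on the fluid labels and on derivatives of any finite order is allowed. Every conserved density is shown to be equivalent to the sum of a kinematic density, a function of the labels and of Cauchy's invariants and their derivatives, and a uniquely determined multiple of the helicity density. The translation of the metage is the only relabeling symmetry whose displacement is independent of the labels. In Eulerian variables, therefore, helicity is the only local conservation law that needs derivatives of the fields.

## 1. Introduction

The helicity $\mathcal H=\int u\cdot\omega\,d^3x$ of a barotropic flow is conserved (Moreau 1961, Moffatt 1969). Moreau (1977) traced this to the freedom of relabeling fluid elements. Yahalom (1994) showed that, in the labels of Lynden-Bell and Katz (1981), the relevant relabeling is a translation of one label, the metage. Relabeling also accounts for Cauchy's invariants and Ertel's theorem (Padhye and Morrison 1996, Frisch and Villone 2014). These arguments lead from a given symmetry to a conservation law, and leave open whether other laws exist.

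For incompressible flow, Olver (1982) conjectured that the known Eulerian laws are the only ones, and Serre (1984) classified first order densities. Enciso, Peralta-Salas and Torres de Lizaur (2016) characterized helicity among regular integral invariants of all volume preserving maps, which is a stronger requirement than conservation in time. Recently Shevyakov (2026) proved Olver's conjecture at every order. His theorem concerns unforced incompressible flow and excludes the labels. For compressible barotropic flow, Anco and Dar (2009) classified densities of the two forms $T(t,r,\rho,u)$ and $T(\rho,u,\omega)$. I know of no classification at arbitrary order for this fluid, with or without labels.

This paper supplies both classifications. The main result, Theorem 2, says that every local conserved density per unit mass is equivalent to

$$T_0+G[\Omega]+\text{const}\cdot u\cdot\omega/\rho .$$

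Here $T_0$ belongs to an explicit kinematic family, and $G[\Omega]$ depends only on the labels and on Cauchy's invariants and their derivatives. The last term cannot be absorbed into the others. Theorem 1 lists all the symmetries, and Theorem 3 lists the Eulerian conservation laws. The individual laws are of known types. What is new is that the lists are complete.

The plan of lowering the order of a symmetry along characteristic directions follows Anderson and Torre (1996) and Shevyakov (2026), who also uses complex null wave vectors. No result of these papers is assumed.

## 2. The Noether theorem and its converse in label space

We begin with notation. The element with label $\alpha\in\mathbb R^3$ has position $r$ and velocity $u$. We put $F=\partial r/\partial\alpha$, $\rho=1/\det F>0$, $S_{ij}=\partial u_i/\partial r_j$ and $\omega=\operatorname{rot}u$. The operators $\nabla$, div, rot act in space, and Grad, Div, Rot act in label space. The material derivative is $D$.

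The pressure $P(\rho)$ is smooth on $\rho>0$, with $c^2=dP/d\rho>0$. The specific internal energy is $\varepsilon$, and the enthalpy is $h=\varepsilon+P/\rho$, with $dh=dP/\rho$. We define
$$\gamma(\rho)=1+dc^2/dh,$$
which is the usual exponent for a polytrope. The external potential $\Phi(t,r)$ is smooth, and $W=h+\Phi$. The action

$$\mathcal A=\iint\left(\tfrac12u^2-\varepsilon-\Phi\right)d^3\alpha\,dt \tag{2.1}$$

gives Euler's equations, which we list with their immediate consequences:

$$Du=-\nabla W,\quad Dh=-c^2\operatorname{div}u,\quad DF=SF,\quad DS=-S^2-\nabla\nabla W. \tag{2.2}$$

The two divergences are related by

$$\operatorname{Div}\eta=\rho^{-1}\operatorname{div}(\rho F\eta). \tag{2.3}$$

Let $p=F^Tu$. Cauchy's invariants are the components of $\Omega=\operatorname{Rot}p=F^{-1}\omega/\rho$, and $p\cdot\Omega=u\cdot\omega/\rho$. From (2.2),

$$Dp=\operatorname{Grad}(\tfrac12u^2-W),\qquad D\Omega=0,\qquad D(p\cdot\Omega)=\operatorname{Div}\left[(\tfrac12u^2-W)\Omega\right]. \tag{2.4}$$

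A *local function* is a smooth function of $t,\alpha,r,u$ and finitely many label derivatives of $r,u$, defined whenever $\det F>0$. We may equally use the fields $r(\alpha),p(\alpha)$, or the fields $\alpha(r),u(r)$. Time derivatives are always eliminated by (2.2), and identities hold for all values of the remaining variables. Two kinds of local function will be important.

* An *Eulerian function* depends only on $t$, $r$, $U=(h,u)$ and spatial derivatives of $U$. Its *order* is that of the highest derivative of $U$ present.
* A *Cauchy function*, written $f[\Omega]$, depends only on $\alpha$, $\Omega$ and label derivatives of $\Omega$. It satisfies $Df=0$.

A local function $T$ is a *conserved density* if $DT$ is the label divergence of a local vector. It is *null* if its variational derivatives vanish, so that compactly supported variations do not change $\int T\,d^3\alpha$. Divergences are null. Two densities are *equivalent* if their difference is null.

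A displacement $\xi=F\eta$ changes $U$ at a fixed position by $Q=(Q_h,Q_u)$, where

$$Q_h=-\frac{c^2}{\rho}\operatorname{div}(\rho\xi)=-c^2\operatorname{Div}\eta,\qquad Q_u=D\xi-S\xi=F\,D\eta. \tag{2.5}$$

The linearized Euler equations are

$$(D+A(\nabla)+B)Q=0,\qquad A(k)=\begin{pmatrix}0&c^2k^T\\k&0\end{pmatrix},\quad B=\begin{pmatrix}(\gamma-1)\operatorname{div}u&(\nabla h)^T\\0&S\end{pmatrix}. \tag{2.6}$$

For $Q$ given by (2.5), the first row holds identically, by (2.3). The other rows read

$$D^2\xi+(\nabla\nabla W)\xi+\nabla Q_h=0. \tag{2.7}$$

A *symmetry* is a local solution $\xi$ of (2.7). It is a *relabeling* if $Q=0$.

For any evolution system $z_t=\mathcal K[z]$, the variational derivative of a conserved density solves the adjoint linearized equation (Olver 1993):

$$\left(\frac{d}{dt}+\mathcal K'^*\right)\frac{\delta T}{\delta z}=0. \tag{2.8}$$

Take $z=(r,u)$. The operator $\xi\mapsto(\nabla\nabla W)\xi+\nabla Q_h$ is the second variation of $\int(\varepsilon+\Phi)d^3\alpha$, so it is self-adjoint. Hence (2.8) says that $\xi=\delta T/\delta u$ is a symmetry and that $\delta T/\delta r=-D\xi$. This is the converse Noether theorem. For compactly supported variations it gives

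$$\delta\!\int T\,d^3\alpha=\int(\xi\cdot\delta u-D\xi\cdot\delta r)\,d^3\alpha=\int\left[\eta\cdot\delta p-\left(Q_u+\frac{Q_h}{c^2}u\right)\cdot\delta r\right]d^3\alpha. \tag{2.9}$$

The second equality holds for any $\xi$. It follows from $\delta p=F^T(\delta u-S^T\delta r)+\operatorname{Grad}(u\cdot\delta r)$ and an integration by parts.

## 3. Vortical perturbations and the labels

Write a linear operator $L$ in $\nabla$ with its local coefficients on the left, and replace $\nabla$ by a vector $k$. The part of degree $m$ is denoted $L_m(k)$. Since $[D,\nabla]=-S^T\nabla$, the leading part of $[D,L]$ is obtained from that of $L$ by the derivation

$$\dot f=Df-(S^Tk)\cdot\partial_kf. \tag{3.1}$$

The *symbol* of an Eulerian function $f$ of order at most $m$ is the degree $m$ part $f_m(k)$ of its linearization in $U$. By (2.2), $Df$ has order at most $m+1$ and symbol $-f_m(k)A(k)$.

We put $q=k\cdot k$, and let $K$ be the matrix of $v\mapsto k\times v$, so that $K^2=kk^T-qI$. A homogeneous polynomial matrix $M(k)$ with $Mk=0$ and $k^TM=0$ will be called *transverse*. Such a matrix has the form

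$$M=\kappa K\quad(\text{degree }1),\qquad M=KNK\quad(\text{degree}\ge2), \tag{3.2}$$

where $\kappa$ is independent of $k$ and $N$ is a polynomial matrix.

To see this, recall that a polynomial vector orthogonal to $k$ is the cross product of $k$ with a polynomial vector. Thus $M=XK$. Then $k^TXK=0$ gives $k^TX=\kappa k^T$ for a polynomial $\kappa$, so $X=\kappa I+KN$. If $\kappa$ has positive degree, the term $\kappa K$ is absorbed by the identity $(e\cdot k)Kv=-K(e\times Kv)$. The coefficients of $N$ can be chosen to depend linearly on those of $M$.

### 3.1 Freedom of the strain

Suppose that a finite list $y$ of local functions satisfies
$$Dy=f(y,S),\qquad E(y,S)=0,$$
where $f$ and $E$ are bilinear with constant coefficients. Apply $D^J$ to the second equation, with $J=2j+1$:

$$E(y,D^JS)+\text{a polynomial in }y,S,\dots,D^{J-1}S=0. \tag{3.3}$$

By (2.2) and the rule for symbols,
$$D^JS=-c^{2j}\nabla\nabla(\nabla^2)^jh+\text{terms of order at most }J.$$
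The lower derivatives $S,\dots,D^{J-1}S$ have order at most $J$.

Fix a point $r_0$ and a real vector $e\ne0$. Keep $u(r)$ fixed, and add $F(r_0)^{-1}e\,[e\cdot(r-r_0)]^{J+2}$ to $\alpha(r)$ near $r_0$. To leading order this changes $h$ by a nonzero multiple of $[e\cdot(r-r_0)]^{J+1}$. At $r_0$ it therefore changes $D^JS$ by a nonzero multiple of $ee^T$. For large $J$ it changes nothing else in (3.3). Hence

$$E(y,ee^T)=0\quad\text{for every real }e. \tag{3.4}$$

### 3.2 Absence of polynomial amplitudes

Let $v(k)$ be a polynomial vector with local coefficients such that

$$k\cdot v=0,\qquad \dot v+Sv+a_0k=0 \tag{3.5}$$

for some polynomial $a_0$. This is the short wave amplitude equation of Friedlander and Vishik (1991) and Lifschitz and Hameiri (1991). Since $k\cdot\dot v=k\cdot Sv$, we have $qa_0=-2k\cdot Sv$.

If $v$ is not identically zero, write $v=q^jX$, with $j$ the largest power that divides $v$ identically. Then

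$$q(\dot X+SX)=2\left[j(k\cdot Sk)X+(k\cdot SX)k\right]. \tag{3.6}$$

Divide the right side by $q$, as a polynomial in $k_1$. Let $y$ be the list of coefficients of $X$. The quotient gives equations $Dy=f(y,S)$, and the remainder gives equations $E(y,S)=0$. By (3.4), the right side of (3.6) remains divisible by $q$ when $S$ is replaced by $ee^T$.

So, for complex $k$ with $q=0$ and real $e$ with $e\cdot k\ne0$,
$$j(e\cdot k)X+(e\cdot X)k=0.$$
The scalar product with $e$ gives $(j+1)\,e\cdot X=0$. Thus $X$ vanishes on the complex cone $q=0$, and is divisible by $q$. This contradicts the choice of $j$.

Next let $M(k)$ be transverse, with local coefficients, and suppose that

$$\dot M+[S,M]+ka_1^T+a_2k^T=0 \tag{3.7}$$

for polynomial vectors $a_1,a_2$. Put $Y=MK$, so that $YK=-qM$. Multiply (3.7) by $k^T$ on the left and $K$ on the right, using $k^T\dot M=k^TSM$. This gives $qa_1^TK=-2k^TSY$. Together with $\dot K=SK+KS^T-(\operatorname{tr}S)K$, it yields

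$$q\left(\dot Y+SY-YS^T+(\operatorname{tr}S)Y\right)=2\left[kk^TSY-YKSK\right].$$

If $Y\not\equiv0$, write $Y=q^jX$ with $j$ maximal. Then $X$ obeys the same equation, with $2j(k\cdot Sk)X$ added on the right. As before, (3.4) gives

$$j(e\cdot k)^2X+(e\cdot k)\,ke^TX-XKee^TK=0\qquad\text{when }q=0.$$

Apply this matrix to $e$. Since $e^TKe=0$, we obtain $j(e\cdot k)Xe+(e\cdot Xe)k=0$ when $e\cdot k\neq0$. It follows that $e\cdot Xe=0$ and $jXe=0$.

If $j\ge1$, then $X$ vanishes on the cone. If $j=0$, then at each nonzero point of the cone $Y$ is antisymmetric and $Yk=0$, so $Y$ is a multiple of $K$. There $YK=-qM=0$, while $K^2=kk^T\neq0$, so the multiple is zero. In both cases $q$ divides $X$, a contradiction. Thus $Y=0$, and so $M=0$. We have shown:

**(A)** *Equation (3.5) implies $v=0$, and equation (3.7) implies $M=0$.*

### 3.3 Dependence on the labels

Let $R$ be a column of four linear operators in $\nabla$, with local coefficients. Suppose that $Rg$ solves (2.6) for every smooth function $g(\alpha)$. Since $Dg=0$, and the spatial derivatives of $g$ at a point are arbitrary,
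$$[D,R]+(A(\nabla)+B)R=0.$$

Let $R$ have order $m$. The terms of degree $m+1$ give $AR_m=0$, that is, $R_m=(0,v)$ with $k\cdot v=0$. The last three rows of the terms of degree $m$ give (3.5). By (A), $R_m=0$. Hence:

**(B)** *If $Rg$ solves (2.6) for every $g(\alpha)$, then $R=0$.*

Now let $f$ be local, with $Df=0$. Then $T=gf$ is conserved for every $g(\alpha)$. The associated $Q$ has the form $Rg$, so it vanishes. By (2.5) and (2.9), $\int g\,\delta f\,d^3\alpha=0$ for all compactly supported $\delta r$ and $\phi$, when $\delta p=\operatorname{Grad}\phi$. As $g$ is arbitrary, $\delta f=0$ for these variations.

In the variables $(r,p)$, therefore, $f$ is independent of $r$ and its derivatives; here we use that the set $\det F>0$ is connected. It is also unchanged when a gradient is added to $p$. So it depends only on $t,\alpha,\Omega$ and derivatives of $\Omega$, and $Df=0$ removes $t$. Thus:

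**(C)** *A local function satisfies $Df=0$ if and only if it is a Cauchy function.*

Finally, let $Q$ be any local solution of (2.6), regarded as a function of the fields $\alpha(r),u(r)$. The variation $\delta\alpha=\operatorname{Rot}(g(\alpha)e)$, with $e$ constant, changes neither $U$ nor the operators $D,\nabla$. The resulting variation of $Q$ is therefore a solution of (2.6) of the form $Rg$, and it vanishes by (B). Summing such variations, we see that $Q$ is invariant under every divergence free polynomial field $\delta\alpha(\alpha)$.

Suppose that $Q$ contains derivatives of $\alpha$ up to order $J$. Consider two choices of $\alpha$ and these derivatives at a point, giving the same $\rho$ up to order $J-1$. They are related by a map $\Psi$ of label space whose Jacobian is 1 up to order $J-1$.

Such maps form a connected set. Indeed, a translation makes $\Psi$ fix the origin, $\Psi(s\alpha)/s$ joins it to its linear part, and $SL(3,\mathbb R)$ is connected. The velocity of a connecting path has a divergence free Taylor polynomial of degree $J$, so $Q$ is constant along the path. We may therefore evaluate $Q$ in the labels $(\int\rho\,dr_1,r_2,r_3)$, normalized to vanish at the point. This gives:

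**(D)** *Every local solution of (2.6) is Eulerian.*

## 4. The symmetries of the fluid

### 4.1 Reduction to first order

Let $\xi$ be a symmetry. By (D), its $Q$ is Eulerian. Let $L$ be the linearization of $Q$, and let $m$ be the larger of 1 and the order of $Q$. Linearizing (2.6), and using the symmetry of the second variation of Euler's equations, we get

$$[D+A(\nabla)+B,\,L]=-Q_u\cdot\nabla-Q_h\,\partial_hA(\nabla)+\text{an operator of order zero}.$$

The terms of degree $m+1$ give $[A,L_m]=0$. Those of degree $m$ give

$$\dot L_m+[A,L_{m-1}]+[B,L_m]+\{A,L_m\}=-\delta_{m1}\left(k\cdot Q_u\,I+Q_h\partial_hA\right), \tag{4.1}$$

where $\{X,Y\}=\sum_j(\partial_{k_j}X\,\nabla_jY-\partial_{k_j}Y\,\nabla_jX)$.

For real $k\ne0$, the matrix $A(k)$ has the simple acoustic eigenvalue $c|k|$. Let $e_L,e_R$ be its left and right eigenvectors, with $e_Le_R=1$. They are also eigenvectors of $L_m$, with an eigenvalue $\sigma(k)$ homogeneous of degree $m$.

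The commuting matrices $\tilde A=A-c|k|I$ and $\tilde L=L_m-\sigma I$ annihilate both eigenvectors. Hence $e_L(\partial\tilde A)e_R=e_L(\partial\tilde L)e_R=0$ for any derivation $\partial$, and
$$e_L\{\tilde A,\tilde L\}e_R=\sum_j(\partial_{k_j}e_L)[\tilde A,\tilde L]\nabla_je_R=0.$$
Multiplying (4.1) by $e_L$ and $e_R$, at a unit vector $k=n$, therefore leaves

$$(D+c\,n\cdot\nabla)\sigma-\sigma_k\cdot(S^Tn+c_h\nabla h)=-\delta_{m1}(n\cdot Q_u+c_hQ_h). \tag{4.2}$$

Here $c_h=dc/dh$, and subscripts on $\sigma$ denote partial derivatives.

Suppose that the largest order $d$ of the functions $\sigma(k)$ is positive. Let $s(l)$ be the degree $d$ symbol of $\sigma(n)$ at a second wave vector $l$. The terms of order $d+1$ in (4.2) give
$$s(l)\left[c(n\cdot l)I-A(l)\right]=0.$$
The matrix is invertible unless $l$ is parallel or orthogonal to $n$. So $s=0$, a contradiction. Thus $\sigma$ depends only on $t,r,h,u,k$.

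The left side of (4.2) is then affine in $S$ and $\nabla h$. For $S=vl^T$, its part linear in $S$ is

$$-c^2\sigma_h\,(l\cdot v)+c\,(n\cdot l)(\sigma_u\cdot v)-(\sigma_k\cdot l)(n\cdot v). \tag{4.3}$$

Assume $m\ge2$, so that (4.3) vanishes. Taking $l=v\perp n$ gives $\sigma_h=0$. Taking $l=n$ then gives $c\sigma_u=m\sigma n$. Differentiating the latter relation in $h$ shows that $c_h\sigma=0$.

The coefficient of $\nabla h$ in (4.2) gives $\sigma_u+c_h\sigma_k=0$. Its product with $n$ is $m\sigma(c^{-1}+c_h)=0$. Hence $\sigma=0$, whatever the pressure law.

Replacing $k$ by $-k$ covers the other acoustic eigenvalue. Consequently $L_m=\operatorname{diag}(0,M)$ with $M$ transverse. The lower right block of (4.1) is now of the form (3.7), so $M=0$ by (A). This contradicts the definition of $m$. Therefore $m=1$.

### 4.2 The first order symmetries

Write $L_1=\begin{pmatrix}-w\cdot k&a_1^T\\a_2&M\end{pmatrix}$, with all entries linear in $k$. The relation $[A,L_1]=0$ gives $ka_1^T=c^2a_2k^T$, and shows that $M+(w\cdot k)I$ is transverse. By (3.2),

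$$L_1=-(w\cdot k)I+\tau A(k)+\operatorname{diag}(0,\kappa K),\qquad\sigma=\tau c|k|-w\cdot k.$$

Since $\sigma$ has order zero, so do $\tau$ and $w$. The velocity part of $Q+(w\cdot\nabla)U-\tau A(\nabla)U$ then depends on first derivatives only through $\omega$, with Jacobian $\kappa I$. Equality of mixed derivatives shows that $\kappa$ also has order zero. So $Q$ is affine in the first derivatives.

By (4.3), the terms of (4.2) linear in $S$ are

$$c^2(\sigma_h-\tau c_h)(l\cdot v)-c\,(n\cdot l)(\sigma_u-\tau n)\cdot v=\kappa\,n\cdot(l\times v).$$

Take in turn $l=v\perp n$, then $l,v,n$ orthonormal, then $l=n$. We find $\sigma_h=\tau c_h$, $\kappa=0$ and $\sigma_u=\tau n$.

Put $\zeta=w+\tau u$, so that $\sigma(n)=\tau(c+u\cdot n)-\zeta\cdot n$. For each $z\in\{h,u_1,u_2,u_3\}$ and all unit $n$, these relations say that $\tau_z(c+u\cdot n)=\zeta_z\cdot n$. Separating the parts even and odd in $n$ shows that $\tau$ and $\zeta$ depend only on $t,r$. Hence

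$$Q=-\tau\,\partial_tU-(\zeta\cdot\nabla)U+(H,V),$$

with $H,V$ of order zero.

Let $Z=\partial\zeta/\partial r$. At $\nabla U=0$ the terms in $\nabla\Phi$ cancel from (4.2), which becomes

$$(c+u\cdot n)(D\tau+c\,n\cdot\nabla\tau)-n\cdot D\zeta-c\,n\cdot Zn=-n\cdot V-c_hH.$$

The even part says that $(u\cdot n)(n\cdot\nabla\tau)-n\cdot Zn$ is independent of $n$, for every $u$. So $\tau=\tau(t)$, and $Z+Z^T=2\theta I$ for a function $\theta(t,r)$. The odd part gives $V=D\zeta-\tau'u$.

By (2.5), $Q$ now differs from the variation caused by the displacement $\zeta-\tau u$ only by a term $(c^2\chi,0)$, where $\chi$ has order zero. The first row of (2.6) gives $D\chi=0$. The coefficients of $\operatorname{div}u$ and $\nabla h$ in this equation give $\chi_h=0$ and $\chi_u=0$. Then $\chi_t+u\cdot\nabla\chi=0$ for all $u$, so $\chi$ is constant.

The remaining rows of (2.6) expand to

$$\begin{aligned}0={}&\zeta_{tt}+u_iu_j\partial_i\partial_j\zeta+(2Z_t-\tau''I)u-3c^2\nabla\theta\\&+\left[2(\tau'-\theta)+(\gamma-1)(\chi-3\theta)\right]\nabla h\\&+(2\tau'I-Z)\nabla\Phi+\tau\nabla\Phi_t+(\nabla\nabla\Phi)\zeta.\end{aligned}$$

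The terms quadratic and linear in $u$ vanish exactly when

$$\zeta=\theta r+a\times r+b(t),\qquad\theta=\tfrac12\tau'+\nu, \tag{4.4}$$

with $a$ and $\nu$ constant. The other terms vanish exactly when

$$(\gamma-1)(3\theta-\chi)=\tau'-2\nu\quad\text{for all }t,\rho, \tag{4.5}$$

$$\zeta_{tt}+\nabla\left[\tau\Phi_t+\zeta\cdot\nabla\Phi+(\tau'-2\nu)\Phi\right]=0. \tag{4.6}$$

For $\Phi=0$ these are the familiar point symmetries of gas dynamics (Ovsiannikov 1982). The term $(c^2\chi,0)$ is produced by the label dilation $\eta=-\chi\alpha/3$. So $\xi$ differs by a relabeling from

$$\xi_0=\zeta-\tau u-\tfrac13\chi F\alpha. \tag{4.7}$$

### 4.3 The relabelings

By (2.5) and (C), $F\eta$ is a relabeling exactly when $\eta$ is a divergence free vector of Cauchy functions. Describing such vectors is an instance of the covariant Poincaré lemma of gauge theory (see Barnich, Brandt and Henneaux 2000). We give a direct proof for smooth functions.

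Let $\ell$ be the linearization of $\eta$ with respect to $p$. It is an operator in label space whose coefficients are Cauchy functions. It satisfies $\ell\circ\operatorname{Grad}=0$ and $\operatorname{Div}\circ\,\ell=0$, so its leading part is transverse.

If the order of $\ell$ exceeds 1, then by (3.2) we can lower it by subtracting an operator $\operatorname{Rot}\circ N\circ\operatorname{Rot}$. This preserves both identities. Repeating, we reach $C\operatorname{Rot}+B_0$, with $C$ a scalar and $B_0$ a matrix.

The first identity gives $B_0=0$, and the second gives $\operatorname{Grad}C=0$. Hence $C$ is an absolute constant, because one field $p$ can take any prescribed finite sets of derivatives at two distinct points. Thus $\ell=\operatorname{Rot}\circ N[\Omega]\circ\operatorname{Rot}+C\operatorname{Rot}$. Integrating along $sp$, $0\le s\le1$, we obtain

$$\eta[\Omega]=\eta[0]+\operatorname{Rot}\int_0^1N[s\Omega]\,\Omega\,ds+C\Omega.$$

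The field $\eta[0]$ is divergence free on $\mathbb R^3$, so it too is a curl. Since $F\Omega=\omega/\rho$, we have proved:

**Theorem 1.** *The local symmetries of the barotropic fluid are exactly the displacements*

$$\xi=\zeta-\tau u-\tfrac13\chi F\alpha+F\operatorname{Rot}\psi[\Omega]+C\,\frac{\omega}{\rho}. \tag{4.8}$$

*Here $\chi$ and $C$ are constants, $\psi$ is any vector of Cauchy functions, and $\tau(t),\zeta,\chi$ satisfy (4.4)–(4.6).*

## 5. The conservation laws and the uniqueness of helicity

### 5.1 Label space

Let $T$ be conserved, so that $\xi=\delta T/\delta u$ has the form (4.8). By (4.4), $\zeta_t=\nabla\Gamma$ for some $\Gamma(t,r)$. Define

$$T_0=u\cdot\zeta-\tau\left(\tfrac12u^2+\varepsilon+\Phi\right)-\tfrac13\chi\,\alpha\cdot p-\Gamma. \tag{5.1}$$

Then $\delta T_0/\delta u=\xi_0$, and

$$\frac{\delta T_0}{\delta r}=Z^Tu-\tau\nabla W+\chi u+\tfrac13\chi(\alpha\cdot\operatorname{Grad})u-\zeta_t=-D\xi_0+(2\nu+\chi)u.$$

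With $\eta=\operatorname{Rot}\psi+C\Omega$, equation (2.9) gives

$$\delta\!\int(T-T_0)\,d^3\alpha=\int\left[\eta\cdot\delta p-(2\nu+\chi)\,u\cdot\delta r\right]d^3\alpha.$$

In the variables $(r,p)$, the vector $\eta$ is independent of $r$. The second variation is symmetric, so $(2\nu+\chi)u=(2\nu+\chi)F^{-T}p$ must be independent of $p$. Together with (4.5), this gives

$$\chi=-2\nu,\qquad(3\gamma-5)\,\tau'+2(5\gamma-3)\,\nu=0. \tag{5.2}$$

The same symmetry shows that the linearization of $\eta$ is self-adjoint. Hence $\eta$ is the variational derivative of $\int_0^1p\cdot\eta[s\Omega]\,ds$, and this density is equivalent to $T-T_0$. Up to a divergence it equals
$$\Omega\cdot\int_0^1\psi[s\Omega]\,ds+\tfrac12C\,p\cdot\Omega.$$
The first term is a Cauchy function.

Conversely, assume (4.4), (4.6) and (5.2). Using (2.2)–(2.4) and dropping label divergences, we find

$$DT_0\simeq\left[3\theta P/\rho+2\nu h-\tau'\varepsilon\right]-\left[\Gamma_t+\tau\Phi_t+\zeta\cdot\nabla\Phi+(\tau'-2\nu)\Phi\right].$$

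The second bracket depends only on $t$, by (4.6). The second derivative of the first bracket with respect to $1/\rho$ is
$$\tfrac12\rho^2c^2\left[(3\gamma-5)\tau'+2(5\gamma-3)\nu\right]=0.$$
So $DT_0\simeq f_1(t)+f_2(t)/\rho$. The last term is a label divergence, by (2.3) and $\operatorname{div}r=3$. We fix the free function of time in $\Gamma$ so that $f_1=0$. Thus $T_0$ is conserved. When $\nu=0$, the density $\rho T_0$ and its spatial flux are Eulerian.

It remains to show that helicity is not equivalent to a Cauchy function. If $p\cdot\Omega$ were equivalent to $G[\Omega]$, then every compactly supported $p$ would satisfy
$$\int p\cdot\Omega\,d^3\alpha=\int\left(G[\Omega]-G[0]\right)d^3\alpha.$$
The right side is additive over fields $\Omega$ with disjoint supports. The left side is not: for two once-linked vortex rings of unit flux it has the cross term $\pm2$ (Moffatt 1969). The potentials of the rings can be taken with compact support, near their spanning discs.

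In particular $\Omega$ is not of the form $\operatorname{Rot}\psi[\Omega]$. Since $Q$ determines $\tau,\zeta,\chi$, the constant $C$ in (4.8) is unique. We arrive at the main result.

**Theorem 2.** *Every local conserved density of the action (2.1), of any finite order, is equivalent to*

$$T_0+G[\Omega]+\tfrac12C\,\frac{u\cdot\omega}{\rho}. \tag{5.3}$$

*Here $T_0$ is given by (5.1), subject to (4.4), (4.6) and (5.2), and $G$ is a Cauchy function. The constant $C$ is uniquely determined by the density. Conversely, each of the three terms is conserved.*

For $\Phi=0$, condition (4.6) reads $\tau'''=0$, $b''=0$. There are three cases.

* If $\gamma$ is not constant, then $\tau'=\nu=0$. The family $T_0$ consists of the ten Galilean densities: energy, momentum, angular momentum and $tu-r$.
* If $\gamma$ is a constant other than $5/3$, there is exactly one more. It is a scaling law of the type studied by Webb and Zank (2007):
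$$(\gamma+1)\,u\cdot r-(5\gamma-3)\,t\left(\tfrac12u^2+\varepsilon\right)+\tfrac13(5-3\gamma)\,\alpha\cdot p.$$
* If $\gamma\equiv5/3$, then $\nu=0$. There are exactly two densities beyond the Galilean ones, given by $\tau=t$ and $\tau=t^2$.

### 5.2 Eulerian densities and the metage

Suppose that $\eta$ is a vector of Cauchy functions and that $F\eta$ is Eulerian. Near a point where $\omega\ne0$, choose labels $(\alpha^1,\alpha^2,\mu)$ of the Lynden-Bell and Katz type, vanishing at the point:

$$\omega=\nabla\alpha^1\times\nabla\alpha^2,\qquad\omega\cdot\nabla\mu=\rho.$$

The first two exist by Darboux's theorem, and the metage $\mu$ is found by integration along vortex lines. These labels are needed only locally, so the lines need not close.

In these labels $\Omega\equiv(0,0,1)$. The value of $\eta$ at the point is therefore a fixed vector $\eta_0$, the same for every flow, point and time. The labels $(-\alpha^1,-\alpha^2,\mu)$ serve equally well and must give the same $F\eta_0$. Hence $\eta_0=(0,0,C)$, and

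$$F\eta=C\,\frac{\partial r}{\partial\mu}=C\,\frac{\omega}{\rho}. \tag{5.4}$$

By continuity, $F\eta=C\omega/\rho$ also where $\omega=0$.

Now let $\mathcal T$ be an Eulerian density per unit volume, with $\partial_t\mathcal T$ the divergence of an Eulerian vector. By (2.3), $T=\mathcal T/\rho$ is conserved in label space. Its symmetry $\xi=\rho^{-1}\delta\mathcal T/\delta u$ is Eulerian.

Theorem 1 and (5.4) give $\xi=\zeta-\tau u+C\omega/\rho$. Taking the label divergence of $F^{-1}(\xi-\zeta+\tau u)$ shows that $\chi=0$. So $\nu=0$, by (5.2).

The Eulerian density $\mathcal T_1=\mathcal T-\rho T_0-\tfrac12C\,u\cdot\omega$ is then conserved, and $\delta\mathcal T_1/\delta u=0$. Put $\phi=\delta\mathcal T_1/\delta\rho$. Equation (2.8), in the variables $(\rho,u)$, gives $\rho\nabla\phi=0$ and $D\phi=0$. So $\phi$ is constant.

Thus $\mathcal T_1-\phi\rho$ has zero variational derivatives. A density with this property on a convex domain of its arguments is a spatial divergence (Olver 1993, Theorem 4.7). This proves:

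**Theorem 3.** *The only relabelings with Eulerian displacement are the metage translations (5.4). Up to a spatial divergence, the Eulerian conserved densities of any finite order are exactly*

$$C_1\rho+C_2\,u\cdot\omega+\rho T_0,$$

*with $C_1,C_2$ constant and $T_0$ as in Theorem 2 with $\nu=0$. For $\Phi=0$ they form a space of dimension 14 if $\gamma\equiv5/3$, and of dimension 12 for every other pressure law.*

Apart from the kinematic laws and the quantities carried unchanged by each fluid element, the barotropic fluid therefore has exactly one local conservation law. It is helicity, and its generator is the translation of the metage.

[The theorems concern smooth local densities that are conserved for all three-dimensional flows. They do not restrict nonlocal invariants, such as the knot types of vortex lines, or laws valid only for special classes of flows.]
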